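# A Short Proof of the Minimax Bounds for the sub-Gaussian Parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Xu and Xing (2026) bounded the minimax risk of estimating the sub-Gaussian parameter $\xi_\star^2$ over distributions whose truncation gap lies below an envelope $r$. Up to constants, the risk lies between $r(\sqrt{\log n})+n^{-1/2}$ and $r((\log n)^{1/2-\varepsilon})+n^{-1/2+\varepsilon}$. We give a short, self-contained proof of their theorem, with explicit constants. For the upper bound we delete the linear term of the empirical moment generating function. The uniform error is then bounded by a series in the errors of the sample moments, and each term is controlled by its variance. For the lower bound, one family of mixtures supplies both terms. The argument also improves $(\log n)^{1/2-\varepsilon}$ to a constant multiple of $\sqrt{\log n}$, which gives the exact order of the risk when $r$ decays polynomially.

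## 1 Introduction

Let $X\sim P$ have moment generating function $M_P(\lambda)=\mathbb E_Pe^{\lambda X}$. The sub-Gaussian parameter $\xi_\star^2(P)$ is the least $v\ge0$ such that $M_P(\lambda)\le e^{v\lambda^2/2}$ on all of $\mathbb R$, and $P$ is sub-Gaussian when such a $v$ exists. In that case $\mathbb E_PX=0$ and

$$
\xi_\star^2(P)=\sup_{\lambda\in\mathbb R}L_P(\lambda),\qquad L_P(\lambda):=\frac{2}{\lambda^2}\log M_P(\lambda),
$$

where $L_P(0)=\mathbb E_PX^2$ by continuity. Liu, Xu and Xing (2026) showed that the difficulty of estimating $\xi_\star^2$ from an i.i.d. sample $X_1,\dots,X_n$ is measured by the truncation gap

$$
\delta_P(C):=\sup_{|\lambda|\ge C}L_P(\lambda)-\sup_{|\lambda|\le C}L_P(\lambda).
$$

The purpose of this paper is to simplify the proof of their main theorem.

The main task is to estimate $L_P$ uniformly on a growing interval, despite the factor $\lambda^{-2}$ at the origin. We estimate $M_P(\lambda)$ by the average of $e^{\lambda X_i}-\lambda X_i$. This average is at least $1$, so taking logarithms does not increase its error. The error is also a power series that starts at $\lambda^2$, so the factor $\lambda^{-2}$ cancels and the supremum over $\lambda$ can be bounded term by term.

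The paper is arranged as follows.

1. **Section 2** states the minimax theorem and describes the distributions behind the lower bound.
2. **Section 3** defines the estimator and bounds its risk for every sample size and truncation level.
3. **The appendix** contains all proofs.

**Related Work:** The only earlier proof we know of is that of Liu et al. (2026). For the upper bound, they truncate the observations and apply Hoeffding's inequality on a net to the derivatives of the centered empirical moment generating function. They pass by induction to derivatives of the cumulant generating function, and recover $L_P$ from an integral representation. A separate moment estimate handles the exceptional event. Proposition 1 below replaces all of these steps. Their lower bound relies on an equicontinuity lemma and on the formula of Atouani et al. (2025) for three-point distributions. We need neither.

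Several ideas are taken from Liu et al. (2026): truncated maximization with its bias decomposition, the reduction by scaling, and the plan of the lower bound. That plan applies Le Cam's method (see Tsybakov, 2009, Chapter 2) to three-point distributions and to rare outliers tuned by the intermediate value theorem. Mies (2025) had earlier used a rare outlier to rule out uniform rates for estimating Orlicz norms.

Removing the linear term of the exponential and summing the remaining moments is familiar from the proof of Bernstein's inequality (Boucheron et al., 2013, Chapter 2). Here we apply it to the estimation error. Feuerverger (1989) treats the empirical moment generating function on fixed intervals, and Zhang et al. (2023) use sample moments to estimate a different sub-Gaussian norm.

**Notation:** We write $x_+=\max(x,0)$, and $\mathrm{TV}$ denotes total variation distance. For sub-Gaussian $P$, Jensen's inequality gives $M_P\ge1$. We use this together with the inequality

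$$
|\log x-\log y|\le|x-y|\qquad(x,y\ge1).\tag{1}
$$

## 2 Minimax Risk Bounds for $\xi_\star^2$

Let $\mathcal P(\Xi)$ consist of the sub-Gaussian distributions with $\xi_\star^2(P)\le\Xi$. Following Liu et al. (2026), put

$$
\mathcal P(\Xi,r,C_0):=\{P\in\mathcal P(\Xi):\ \delta_P(C)\le r(C)\text{ for all }C>C_0\},
$$

$$
\mathcal M_n:=\inf_{T}\ \sup_{P\in\mathcal P(\Xi,r,C_0)}\mathbb E_P\bigl|T(X_1,\dots,X_n)-\xi_\star^2(P)\bigr|.
$$

Here $T$ ranges over measurable functions, and the risk over an empty class is $0$.

**Theorem 1.** Let $\Xi,C_0,\varepsilon>0$, and let $r:[0,\infty)\to\mathbb R$ be non-increasing with $\lim_{t\to\infty}|r(t)|<\Xi/3$. Put $\Xi_1=(\Xi-576C_0^{-2})_+$. There is $n_0=n_0(r,\Xi,C_0,\varepsilon)$ such that, for all $n>n_0$,

$$
\mathcal M_n\ \ge\ \tfrac18\,r\bigl(8\Xi^{-1/2}\sqrt{\log n}\bigr)_++\tfrac1{32}\,\Xi_1n^{-1/2}\tag{2}
$$

and

$$
\begin{aligned}
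\mathcal M_n\ &\le\ r\bigl(\tfrac12\Xi^{-1/2}\sqrt{\varepsilon\log n}\bigr)_++\Xi\,n^{-1/2+\varepsilon}\\
&\le\ r\bigl(\Xi^{-1/2}(\log n)^{1/2-\varepsilon}\bigr)_++\Xi\,n^{-1/2+\varepsilon}.
\end{aligned}\tag{3}
$$

The lower bound is proved in Section A.1 and the upper bound in Section A.2. Two remarks relate the statement to the original.

1. Inequality (2) and the second line of (3) are Theorem 1 of Liu et al. (2026), under the same hypotheses. Their constants can be taken to be $c_1=1/4$ and $C_1=1$.

2. The first line of (3) is sharper. Suppose that $r>0$ and $r(t)\le Kr(2t)$ for all large $t$, as holds for polynomial envelopes. Then $r$ decays at most polynomially, so for $\varepsilon=1/4$ the term $\Xi n^{-1/4}$ is negligible. For large $n$, the risk is therefore within factors depending only on $K$ of $r(\Xi^{-1/2}\sqrt{\log n})$. For such envelopes this confirms the conjecture of Liu et al. (2026) that $\varepsilon$ can be taken to be $0$.

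For the lower bound, we start from the law of the average of two independent random signs and mix in mass $p$ at $\pm a$. When $\Xi=1$, the choice $a=1$ gives the $n^{-1/2}$ term, and $a=2\sqrt{\log n}$ gives the term involving $r$. We tune the weight $p$ rather than the location $a$. The moment generating function is affine in $p$, so the continuity we need follows directly from (1).

## 3 An Estimator Attaining the Upper Bound

Define

$$
\tilde M_n(\lambda):=\frac1n\sum_{i=1}^n\bigl(e^{\lambda X_i}-\lambda X_i\bigr),\qquad \tilde L_n(\lambda):=\frac2{\lambda^2}\log\tilde M_n(\lambda),
$$

with $\tilde L_n(0)=\frac1n\sum_iX_i^2$ by continuity. Since $e^u-u\ge1$, we have $\tilde M_n\ge1$. For a truncation level $C>0$, the estimator is

$$
\tilde\xi^2_{n,C}:=\sup_{|\lambda|\le C}\tilde L_n(\lambda).
$$

### 3.1 Convergence of $\tilde L_n$

**Proposition 1.** For all $P\in\mathcal P(\Xi)$, $C>0$ and $n\ge1$,

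$$
\mathbb E_P\sup_{|\lambda|\le C}\bigl|\tilde L_n(\lambda)-L_P(\lambda)\bigr|\le\sqrt{\frac2n}\,\frac{e^{4\Xi C^2}}{C^2}.
$$

### 3.2 Minimax upper bounds via $\tilde\xi^2_{n,C}$

By the definition of $\delta_P$, we have $\xi_\star^2(P)-\sup_{|\lambda|\le C}L_P(\lambda)=\delta_P(C)_+$. The suprema of two functions differ by at most their uniform distance. Proposition 1 therefore gives, for every $P\in\mathcal P(\Xi)$,

$$
\mathbb E_P\bigl|\tilde\xi^2_{n,C}-\xi_\star^2(P)\bigr|\le\delta_P(C)_++\sqrt{\frac2n}\,\frac{e^{4\Xi C^2}}{C^2}.\tag{4}
$$

The upper bound in Theorem 1 is the case $4\Xi C^2=\varepsilon\log n$.

One may instead take $C=(\log n)^\alpha$ with $(1/2-\varepsilon)_+<\alpha<1/2$. The last term of (4) is then $n^{-1/2+o(1)}$. So the second line of (3) is attained for large $n$ without knowledge of $\Xi$, $r$ or $C_0$.

Liu et al. (2026) maximize $L_n(\lambda)=2\lambda^{-2}\log M_n(\lambda)$, where $M_n(\lambda)=\frac1n\sum_ie^{\lambda(X_i-\bar X)}$ and $\bar X$ is the sample mean. The next statement is not needed for Theorem 1. It shows that the argument also covers their estimator.

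**Proposition 2.** For all $P\in\mathcal P(\Xi)$, $C>0$ and $n\ge1$,

$$
\mathbb E_P\sup_{|\lambda|\le C}\bigl|L_n(\lambda)-\tilde L_n(\lambda)\bigr|\le\sqrt{\frac{8\Xi}n}\,\frac{e^{16\Xi C^2}}{C}.
$$

For $C=(\log n)^\alpha$ as above, this is again $n^{-1/2+o(1)}$.

## 4 Discussion

The minimax upper bound needs only the variance of a sample mean and a geometric series. It holds directly in expectation, so there is no exceptional event to control.

We have treated the minimax theorem of Liu et al. (2026), but not their adaptive root-$n$ bound for negative envelopes or their results on asymptotic normality and divergence. For envelopes that decay faster than every power, our upper and lower bounds need not match, and we make no claim about their conjecture in that range.

## A Appendix

### A.1 Proofs for Section 2

We begin with the standard two-point bound.

**Lemma 1 (Le Cam).** If $P,Q\in\mathcal P(\Xi,r,C_0)$ have finite support and $\mathrm{TV}(P^{\otimes n},Q^{\otimes n})\le1/2$, then $\mathcal M_n\ge\frac14|\xi_\star^2(P)-\xi_\star^2(Q)|$.

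*Proof.* By the triangle inequality, the risks of any estimator at $P$ and at $Q$ add up to at least

$$
|\xi_\star^2(P)-\xi_\star^2(Q)|\sum_x\min\{P^{\otimes n}(x),Q^{\otimes n}(x)\}.
$$

The sum equals $1-\mathrm{TV}(P^{\otimes n},Q^{\otimes n})\ge1/2$. ∎

*Proof of the lower bound in Theorem 1.* Dividing $X$ by $\sqrt\Xi$ replaces $L_P(\lambda)$ by $\Xi^{-1}L_P(\lambda/\sqrt\Xi)$. This maps the class bijectively onto $\mathcal P(1,\Xi^{-1}r(\cdot/\sqrt\Xi),\sqrt\Xi\,C_0)$ and divides both sides of (2) by $\Xi$. We may thus assume $\Xi=1$. It suffices to show, for large $n$, that

$$
\mathcal M_n\ge\frac{\Xi_1}{16\sqrt n}\qquad\text{and}\qquad\mathcal M_n\ge\frac14\,r\bigl(8\sqrt{\log n}\bigr)_+,\tag{5}
$$

since (2) is the average of these inequalities.

Let $P_0$ put masses $\frac14,\frac12,\frac14$ on $-1,0,1$. Its variance is $1/2$ and $M_{P_0}(\lambda)=\cosh^2(\lambda/2)\le e^{\lambda^2/4}$, so $\xi_\star^2(P_0)=1/2$. For $a\ge1$ and $p\in[0,1]$, put

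$$
P_{a,p}:=(1-p)P_0+p\,\mathrm{Unif}\{-a,a\}.
$$

This law is symmetric and supported in $[-a,a]$, so its moment generating function is at most $\cosh(a\lambda)\le\min\{e^{a^2\lambda^2/2},e^{a|\lambda|}\}$. Hence every $P=P_{a,p}$, including $P_0=P_{a,0}$, satisfies

$$
L_P(0)=\tfrac12+p\bigl(a^2-\tfrac12\bigr)\ge\tfrac12,\qquad L_P(\lambda)\le\min\{a^2,\,2a/|\lambda|\},\tag{6}
$$

and consequently

$$
\delta_P(C)\le\min\{\xi_\star^2(P),\,2a/C\}-\tfrac12.\tag{7}
$$

*The first inequality in (5).* We may assume $C_0>24$, since otherwise $\Xi_1=0$. Take $a=1$ and $p=1/(2\sqrt n)$. By (6) and (7), both $P_0$ and $P_{1,p}$ have $\xi_\star^2\le1$ and

$$
\delta_P(C)\le\tfrac1{12}-\tfrac12<-\tfrac13<r(C)\qquad(C>C_0).
$$

So both lie in the class. By (6), $\xi_\star^2(P_{1,p})-\xi_\star^2(P_0)\ge p/2$.

Under $P_0$, the likelihood ratio $dP_{1,p}/dP_0$ takes the values $1\pm p$ with equal probability. The likelihood ratio of $n$ observations thus has mean $1$ and variance $(1+p^2)^n-1$. By the Cauchy–Schwarz inequality,

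$$
\mathrm{TV}(P_0^{\otimes n},P_{1,p}^{\otimes n})\le\tfrac12\sqrt{(1+p^2)^n-1}\le\tfrac12\sqrt{e^{1/4}-1}<\tfrac12.
$$

Lemma 1 gives $\mathcal M_n\ge p/8=1/(16\sqrt n)$, which suffices because $\Xi_1\le1$.

*The second inequality in (5).* We may assume $r>0$ everywhere, since otherwise the right side vanishes for large $n$. Take $a=2\sqrt{\log n}$ and $\rho=r(4a)$, with $n\ge4$ large enough that $\rho\le1/2$.

Put $g(p)=\xi_\star^2(P_{a,p})$. By (6), the supremum defining $g(p)$ may be restricted to $|\lambda|\le4a$. Then (1) gives

$$
|g(p)-g(q)|\le2|p-q|\sup_{0<|\lambda|\le4a}\frac{|\cosh(a\lambda)-\cosh^2(\lambda/2)|}{\lambda^2}.
$$

The numerator is $O(\lambda^2)$ at the origin, so the supremum is finite and $g$ is continuous. We have $g(0)=1/2$. Taking $\lambda=a$ and keeping only the atom at $a$ gives

$$
g(2n^{-2})\ge\frac2{a^2}\log\bigl(n^{-2}e^{a^2}\bigr)=1.
$$

Hence $g(p)=\frac12+\rho\le1$ for some $p\le2n^{-2}$.

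By (7), both $P_0$ and this $P_{a,p}$ satisfy $\delta_P(C)\le\rho\le r(C)$ for $C\le4a$, and $\delta_P(C)\le0<r(C)$ for $C>4a$. So both lie in the class. Finally, $\mathrm{TV}(P_0^{\otimes n},P_{a,p}^{\otimes n})\le np\le2/n\le1/2$, and Lemma 1 gives $\mathcal M_n\ge\rho/4$. ∎

### A.2 Proofs for Section 3

For $P\in\mathcal P(\Xi)$ and $t\ge0$,

$$
\mathbb E_Pe^{t|X|}\le M_P(t)+M_P(-t)\le2e^{\Xi t^2/2}.\tag{8}
$$

*Proof of Proposition 1.* Let $D_k=\frac1n\sum_iX_i^k-\mathbb E_PX^k$. By (8), we may expand the exponential under the expectation. Since $\mathbb E_PX=0$,

$$
\tilde M_n(\lambda)-M_P(\lambda)=\sum_{k\ge2}\frac{\lambda^k}{k!}D_k.
$$

Both functions on the left are at least $1$, so (1) gives

$$
\sup_{|\lambda|\le C}\bigl|\tilde L_n(\lambda)-L_P(\lambda)\bigr|\le\frac2{C^2}\sum_{k\ge2}\frac{C^k}{k!}|D_k|,\tag{9}
$$

where $\lambda=0$ is covered by continuity. Now $\mathbb E_PD_k^2\le n^{-1}\mathbb E_PX^{2k}$ and $(C|x|)^k/k!\le2^{-k}e^{2C|x|}$. Together with (8), these yield

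$$
\frac{C^k}{k!}\,\mathbb E_P|D_k|\le\frac{2^{-k}}{\sqrt n}\bigl(\mathbb E_Pe^{4C|X|}\bigr)^{1/2}\le2^{-k}\sqrt{\frac2n}\,e^{4\Xi C^2}.
$$

Take expectations in (9) and use $\sum_{k\ge2}2^{-k}=1/2$. ∎

*Proof of the upper bound in Theorem 1.* Take $C=\frac12\Xi^{-1/2}\sqrt{\varepsilon\log n}$, which exceeds $C_0$ for large $n$. By (4),

$$
\mathcal M_n\le r(C)_++\frac{4\sqrt2}{\varepsilon\log n}\,\Xi\,n^{-1/2+\varepsilon}.
$$

For large $n$, we have $\varepsilon\log n\ge4\sqrt2$ and $C\ge\Xi^{-1/2}(\log n)^{1/2-\varepsilon}$. Since $r$ is non-increasing, both lines of (3) follow. This completes the proof of Theorem 1. ∎

*Proof of Proposition 2.* Let $\varphi(u)=e^u-u$ and $S_i=|X_i|+|\bar X|$. Then $\tilde M_n(\lambda)$ is the average of $\varphi(\lambda X_i)$, and $M_n(\lambda)$ is the average of $\varphi(\lambda X_i-\lambda\bar X)$. For $|\lambda|\le C$ and $u$ between these two arguments,

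$$
|\varphi'(u)|\le|u|e^{|u|}\le|\lambda|S_ie^{CS_i}\le|\lambda|C^{-1}e^{2CS_i}.
$$

The mean value theorem and (1) give

$$
\sup_{|\lambda|\le C}\bigl|L_n(\lambda)-\tilde L_n(\lambda)\bigr|\le\frac{2}{Cn}\sum_{i=1}^n|\bar X|\,e^{2CS_i}.
$$

Since $S_i/2$ is at most a convex combination of $|X_1|,\dots,|X_n|$, Jensen's inequality and (8) give $\mathbb E_Pe^{4CS_i}\le\mathbb E_Pe^{8C|X|}\le2e^{32\Xi C^2}$. Also $\mathbb E_P\bar X^2\le\Xi/n$. Applying the Cauchy–Schwarz inequality to each summand finishes the proof. ∎
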